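\documentclass{scrartcl}
\usepackage{amsthm}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The 2-Cops-Move Cop Number of Graphs on Arbitrary Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $c_k(G)$ be the number of cops needed to catch a robber on $G$ when no more than $k$ cops move per turn. Lehner and Sun bounded $c_2$ for graphs on the torus, Klein bottle, and projective plane. We prove that $c_2(G)\le 8g+10$ on every surface of genus $g$, and that linear growth in $g$ is necessary. We also show that $c_2$ is bounded on every proper minor-closed class.
\end{abstract}

\section{Introduction}

In the game of cops and robber, several cops chase one robber through a graph $G$. The cops pick their starting vertices and the robber picks one in reply. The two sides then take turns, each piece moving along at most one edge per turn, and the cops win once one of them shares a vertex with the robber. The game goes back to Nowakowski and Winkler~\cite{NW} and Quilliot~\cite{Q78}. The least number of cops who can force a win is the \emph{cop number} $c(G)$ of Aigner and Fromme~\cite{AF}.

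Topology limits this number. Planar graphs~\cite{AF} and toroidal graphs~\cite{Lehner} satisfy $c(G)\le 3$. For orientable genus $g$, Quilliot's bound $2g+3$~\cite{Q85} was lowered by Schroeder~\cite{Schroeder} and then to $\frac43g+\frac{10}3$ by Bowler, Erde, Lehner, and Pitz~\cite{BELP}. Mohar~\cite{Mohar} conjectured that the true growth rate is $g^{1/2+o(1)}$. Andreae~\cite{Andreae} showed that excluding any fixed minor bounds the cop number. The strategies for large genus and for excluded minors assign many geodesics to as many cops, all of whom may have to move at once.

The \emph{$k$-cops-move game} rules this out by letting only $k$ cops move per turn. We write $c_k(G)$ for its cop number. For $k=1$, the lazy game of Offner and Ojakian~\cite{OO}, three cops do not suffice in the plane~\cite{GY}, and it is open whether any constant number does~\cite{BM,FKLL}. For $k=2$, Gonz\'alez Hermosillo de la Maza and Mohar~\cite{GM} proved that three cops win on planar graphs, and Lehner and Sun~\cite{LS} proved the same on the torus, Klein bottle, and projective plane. For other surfaces, the only bound we know of is $c_2(G)\le c_1(G)=O(\sqrt{gn})$, due to Bal, Bonato, Kinnersley, and Pra{\l}at~\cite{BBKP}, which grows with the number $n$ of vertices.

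Our main result removes the dependence on $n$ for all surfaces.

\begin{theorem}\label{thm:main}
Let $G$ be a graph embeddable on an orientable or non-orientable surface of genus $g$. Then $c_2(G)\le 8g+10$.
\end{theorem}

This is optimal up to a constant factor, even if more cops may move.

\begin{theorem}\label{thm:lower}
For every $k\ge1$ there is $\varepsilon>0$ such that every surface of genus $g$ carries a graph $G$ with $c_k(G)\ge\varepsilon g$.
\end{theorem}

Hence for each fixed $k\ge2$ the largest value of $c_k$ in genus $g$ is $\Theta(g)$, and the analogue of Mohar's conjecture for $c_k$ is false. Andreae's theorem, by contrast, does carry over.

\begin{theorem}\label{thm:minor}
For every graph $H$ there is a constant $K$ such that $c_2(G)\le K$ for every graph $G$ with no $H$-minor.
\end{theorem}

We do not determine the best constant in Theorem~\ref{thm:main}. On the four surfaces treated in~\cite{GM,LS}, the bound $3$ proved there remains stronger. The question of an upper bound for $k=1$ also remains open.

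As in~\cite{AF,Q85}, our strategy shrinks the robber territory by a sequence of cuts. All cuts follow shortest paths to one root, and handles are cut in order of their distance from the root, much as in the greedy systems of loops of Erickson and Whittlesey~\cite{EW}. This order gives the territory a tree structure, which we describe in Section~\ref{sec:territories}. A step of the robber corresponds to at most one edge of the tree, and only two cops are responsible for that edge.

Two difficulties remain, and both are dealt with in Section~\ref{sec:fences}. First, the other cops need moves in order to prepare the next cut. We obtain these from the idea of leisurely guarding in~\cite{GM}: the cuts are chosen so that one of the two active cops may trail by a step. Second, a new cut can change the required positions of many cops at once. We therefore introduce it gradually, starting at the root. Theorems~\ref{thm:main}, \ref{thm:minor}, and~\ref{thm:lower} are proved in Sections~\ref{sec:main}, \ref{sec:minor}, and~\ref{sec:lower}, respectively.

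\section{Preliminaries}

The game is always played on a finite connected graph. Loops and parallel edges are permitted, since they do not affect it. The genus of a non-orientable surface is its number of crosscaps.

\subsection{Levels and Trees}

Fix a \emph{root} $o\in V(G)$. The \emph{level} of a vertex $v$ is $\ell(v)=d(o,v)$, and $N$ denotes an integer larger than all levels. An edge is \emph{horizontal} if its ends have the same level. A path is \emph{descending} if each of its edges lowers the level. A \emph{track} is a descending path $W$ ending at $o$. For $s\in\mathbb Z$, let $W(s)$ be the vertex of $W$ whose level is closest to $s$.

A \emph{graded tree} is a finite tree whose vertices, called \emph{nodes}, have levels in $\{0,\dots,N\}$. It has one node at level $N$, and its edges join each other node $p$ to a \emph{parent} $p^+$ on the next level. For the top node we put $p^+=p$. A \emph{rising path} starts at level $0$ and passes from each node to its parent.

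A map from a graph to a tree is \emph{non-expanding} if it sends adjacent vertices to equal or adjacent nodes. We will use the Helly property: pairwise intersecting subtrees of a tree have a common node.

\subsection{Spare Cops and Covers}

At each stage some cops have a task and the others are \emph{spare}. A turn is \emph{slack} if at most one cop with a task moves. If there are infinitely many slack turns, then the spare cops can walk, one at a time, to any prescribed vertices.

If $\hat G$ is a finite cover of $G$, then $c_2(G)\le c_2(\hat G)$: the cops lift the robber's walk to $\hat G$ and project their replies. The non-orientable surface of genus $g$ is doubly covered by the orientable surface of genus $g-1$. As in~\cite{CFJT}, it therefore suffices to treat orientable surfaces.

\section{Territories and Basins}\label{sec:territories}

Throughout this section, $G$ is cellularly embedded in a closed oriented surface. We consider compact surfaces $R$ obtained from it by cutting and by discarding pieces, and we write $G_R$ for the graph drawn in $R$. A vertex on a cut may have several copies on the boundary $\partial R$, all of which inherit its level. An interior vertex of $G_R$ is a vertex of $G$ other than $o$, and it keeps all of its edges. Edges between two boundary vertices may be deleted if they do not lie in $\partial R$.

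Let $R_s$ be the subgraph of $G_R$ induced by the vertices of level at most $s$. A \emph{$\partial$-walk} is a walk in $G_R$ with both ends in $\partial R$. It is \emph{essential} if it is not homotopic to a curve in $\partial R$, where homotopies always fix the ends. A \emph{drain} is a descending path which stops at its first boundary vertex. Every vertex of $G_R$ is the start of a drain.

We require every boundary circle, read in the direction given by the orientation, to be an alternating sequence of valleys and ridges.
\begin{itemize}
\item A \emph{valley} consists of a descending path, its \emph{left wall}, followed by the reverse of a descending path, its \emph{right wall}. The two walls share their lowest vertex, and either may be a single vertex.
\item A \emph{ridge} joins the top of a right wall to the top of the next left wall. It may be a single vertex or a horizontal edge, in which case its \emph{height} is its level. It may also be a \emph{front}, that is, an arc which meets $G_R$ only in its ends. A front has height $N$.
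\end{itemize}
The height of a wall is the height of the ridge at its top, and $h(R)$ is the largest height of a ridge. We call $R$ a \emph{territory} if the following conditions hold.
\begin{itemize}
\item[(T1)] Every boundary vertex with an interior neighbour of lower level lies on a right wall.
\item[(T2)] For $s<h(R)$, every $\partial$-walk in $R_s$ is homotopic to a walk in $R_s\cap\partial R$.
\end{itemize}

For $s<h(R)$, an \emph{$s$-basin} is a maximal set of valleys connected by ridges of height at most $s$. For $h(R)\le s\le N$, all valleys together form one $s$-basin. The pairs $(s,B)$, where $B$ is an $s$-basin, are the nodes of a graded tree $T_R$, with parents given by inclusion.

For a vertex $v$ of $G_R$, let $\pi(v)=(\ell(v),B)$, where $B$ is the $\ell(v)$-basin in which a drain from $v$ ends. By (T2), this does not depend on the drain, and $\pi\colon G_R\to T_R$ is non-expanding. For a wall $W$, let $I_W$ be the rising path of all nodes $(s,B)$ such that $B$ contains the valley of $W$ and $s$ is at most the height of $W$. Then $\pi(W)\subseteq I_W$.

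In an $s$-basin, only the first left wall and the last right wall can have height greater than $s$. This gives the fact on which our strategy rests:
\begin{equation}\label{eq:two}
\text{each edge of $T_R$ lies on $I_W$ for at most one left and at most one right wall $W$.}
\end{equation}

We now describe how territories are cut. Cutting along a drain which ends at $w$ divides a valley at $w$ into two. If $w$ lies on a right wall, we make the division on that wall. The old walls keep their tops, although one of them may become shorter. The two copies of the drain, one of them continued by the lower part of that old wall, form a new right wall and a new left wall. A trivial drain divides a valley in the same way.

A drain is \emph{sheltered} if no edge descends from any of its interior vertices on the side which becomes the left wall. At the first vertex, the sides are measured from the edge or curve by which the cut arrives. Sheltered drains exist: at each vertex, turn from the incoming edge through that side and take the first descending edge. Cutting along a sheltered drain preserves (T1). Indeed, the copies of its interior vertices on the left wall have no lower interior neighbour, and if $w$ was on a right wall, then so are both of its copies.

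\begin{lemma}\label{lem:handle}
Let $R$ be a connected territory which has no front and is not a disc. Then $R$ can be cut into a territory $R'$ with four new walls and two new ridges, all of height $h(R')\ge h(R)$. Each component of $R'$ is a territory which contains a new ridge and has larger Euler characteristic than $R$.
\end{lemma}

\begin{proof}
Since $R$ is not a disc and its faces are discs, there is an essential $\partial$-walk. For an edge $e=uv$, consider the $\partial$-walks $A_e$ formed by $e$ and drains from $u$ and $v$. Every $\partial$-walk is homotopic to a concatenation of such walks, one for each of its edges. We may thus choose an essential $A_e$ with $\ell(u)+\ell(v)$ minimal. Every $\partial$-walk whose edges all have smaller level sum is then inessential. Say that $\ell(u)\le\ell(v)=h$. By (T2) we have $h\ge h(R)$.

If $e$ is horizontal, we may replace both drains by arbitrary descending paths to $\partial R$, and the walk remains essential. Otherwise we may do the same, provided that we keep the first edge of the drain from $v$ if there is one. We choose the drain from $v$ to be sheltered, apart from any such prescribed edge, and cut along it. We then cut along a sheltered drain from $u$ in the resulting surface, and along $e$. Call the result $R'$.

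If the second drain ends on the first, we think of it as continuing alongside the first down to $\partial R$. In this way the whole cut is an essential simple arc $A$. Cutting along $A$ raises the Euler characteristic by one. If $A$ separates $R$, then neither piece is a disc, so both have Euler characteristic at most $0$. In either case every component has larger Euler characteristic than $R$.

The two new ridges are copies of $e$ if $e$ is horizontal, and copies of $v$ otherwise. In the latter case both copies of $v$ lie on right walls. Hence (T1) holds.

To check (T2), let $s<h$ and let $P$ be a $\partial$-walk in $R'_s$. Prolong it downwards along the cut until both ends lie in $\partial R$. In $R$, the walk $P$ is homotopic to a walk $P^*$ in $R_s\cap\partial R$, which we take to be free of backtracking. For $s<h(R)$ this is (T2). For $s\ge h(R)$ it holds because $P$ is inessential and $\partial R\subseteq R_s$.

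The lifts of $A$ cut the universal cover of $R$ into simply connected pieces which cover the components of $R'$, and $P$ lifts into one piece. Suppose that the corresponding lift of $P^*$ leaves this piece across one end of a lift of $A$. It must then return across the other end, which is impossible as $A$ is essential. So $P$ and $P^*$ are homotopic in $R'$.
\end{proof}

\begin{remark}\label{rmk:front}
If a territory $R$ is a disc without a front, we can turn one of its highest ridges into a front. If this ridge is an edge, we remove it from $G_R$. If it is a vertex, we split it into two copies joined by a front, and leave all edges except the next boundary edge at the copy on the right wall. Clearly (T1) is preserved. So is (T2), because for $s$ at least the old value of $h(R)$, the rest of the boundary of the disc is a path in $R_s$. Neither $T_R$ nor $\pi$ changes.
\end{remark}

\begin{lemma}\label{lem:disc}
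Let $R$ be a territory which is a disc with exactly one front. Let $J$ be a curve from an inner point of the front to an interior vertex $z$, otherwise disjoint from $G_R$. Cutting along $J$ and a sheltered drain from $z$ gives a territory $R'$ with two new walls. Each of its two components is a territory which is a disc with exactly one front, has at most as many walls as $R$, and has fewer interior vertices.
\end{lemma}

\begin{proof}
In each component, a part of the old front and a copy of $J$ form the new front. There is one more valley in total, and each component has at least one. Condition (T1) holds since the drain is sheltered.

For (T2), prolong a $\partial$-walk in $R'_s$ down the drain to $\partial R$. By (T2) for $R$, the boundary path which joins its ends and avoids the front lies in $R_s$. This path lies in the same component as the walk, and that component is a disc.
\end{proof}

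In both lemmas, each valley of $R'$ comes from a valley of $R$, and each $s$-basin of $R'$ comes from a subset of an $s$-basin of $R$. This defines a level-preserving, non-expanding map $T_{R'}\to T_R$. It commutes with $\pi$, as one sees by prolonging drains along the cut. For an old wall $W$, it maps $I_W$ onto the old path $I_W$.

Only the basins containing a divided valley are split. Thus, on each level, at most two nodes of $T_R$ have several preimages in Lemma~\ref{lem:handle}, and at most one does in Lemma~\ref{lem:disc}.

\section{Fences and Guarding Strategies}\label{sec:fences}

We isolate the properties of a territory which matter for the game. A \emph{fence} around $U\subseteq V(G)$ consists of a graded tree $T$, a level-preserving non-expanding map $\pi\colon G[U]\to T$, and a finite set of left and right walls. Each wall has a track $W$, by which we also name it, and a rising path $I_W$ in $T$. We require the following.
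\begin{itemize}
\item[(F1)] Each edge of $T$ lies on $I_W$ for at most one left and at most one right wall.
\item[(F2)] If $r\in U$ has a neighbour $v\notin U$, then there is a wall $W$ whose track contains $v$ and such that $I_W$ has a node of level $\ell(v)$ within distance $1$ of $\pi(r)$. Moreover, $W$ is a right wall or $\ell(r)\ge\ell(v)$.
\end{itemize}
Every territory gives a fence around its interior vertices if we prolong each wall downwards to a track. Here (F1) is~\eqref{eq:two}, and (F2) follows from (T1) by choosing a right wall whenever possible. When a territory is cut, the old walls keep their tracks.

For a node $p$, let $x_W(p)$ be the level of the node of $I_W$ closest to $p$. That node is the lowest ancestor of $p$ on $I_W$, counting $p$ itself, or the top of $I_W$ if there is no such ancestor. The cops are in \emph{formation} $(p,q)$ if every right wall $W$ has its own cop at $W(x_W(p))$, and every left wall $W$ has its own cop at $W(x_W(q)-1)$. We call $p$ and $q$ the right and left \emph{token}.

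\begin{lemma}\label{lem:formation}
Suppose that the cops are in formation $(p,q)$.
\begin{enumerate}
\item Moving one token to an adjacent node requires at most one cop to move.
\item Let $v$ lie on the track of a wall $W$, and let $y\in I_W$ have level $\ell(v)$. Suppose that $W$ is a right wall and $d(p,y)\le1$, or that $W$ is a left wall and $d(q,y^+)\le1$. Then the cop of $W$ is within distance $1$ of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $x_W$ changes only along edges of $I_W$, and there it changes by one. So the first part follows from (F1).

In the second part, for a right wall we have $|x_W(p)-\ell(v)|\le1$. For a left wall, $q$ has level at least $\ell(v)$ and $d(q,y)\le 2$. Hence $\ell(v)\le x_W(q)\le\ell(v)+2$.
\end{proof}

The cops \emph{guard} a fence if, whenever the robber is to move, the robber's position $r$ is in $U$ and the cops are in formation $(\pi(r),q)$ with $q\in\{\pi(r),\pi(r)^+\}$.

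\begin{lemma}\label{lem:guard}
Cops who guard a fence can keep guarding it with at most two moves per turn, and they catch the robber if the robber leaves $U$. If the game goes on forever, then infinitely many turns are slack.
\end{lemma}

\begin{proof}
Let the robber move from $r$ to $v$. If $v\notin U$, take $W$ as in (F2) and let $y$ be the node of $I_W$ at level $\ell(v)$. If $W$ is a left wall, then $\pi(r)\in\{y,y^+\}$, so $d(q,y^+)\le1$. In either case Lemma~\ref{lem:formation} shows that the cop of $W$ catches the robber.

Now let $v\in U$. If $\ell(v)=\ell(r)$, then $\pi(v)=\pi(r)$ and no token moves. Otherwise the right token moves to $\pi(v)$, and the left token goes to the higher of the nodes $\pi(r)$ and $\pi(v)$. Each token takes at most one step.

If an upward move directly follows a downward move, then the left token is already in place. Since levels are bounded, either this happens infinitely often or the robber keeps the same level infinitely often. All these turns are slack.
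\end{proof}

The next lemma lets the cops pass from one territory to the next.

\begin{lemma}\label{lem:raise}
Let $R'$ arise from $R$ as in Lemma~\ref{lem:handle} or~\ref{lem:disc}, and let $m\in\{4,2\}$ be the number of new walls. Suppose that the cops guard $R$ and that $3m$ further cops are available. Then after finitely many turns either the robber is caught, or the cops guard a component of $R'$.
\end{lemma}

\begin{proof}
For $0\le h\le N$ we define an intermediate fence $F_h$. Its tree $T_h$ is obtained from $T_{R'}$ by identifying nodes of level at least $h$ which have the same image in $T_R$. Thus $T_h$ agrees with $T_{R'}$ below level $h$, and with $T_R$ from level $h$ upwards. The set $U_h$ consists of the interior vertices of $R$, except those on the cut which have level less than $h$. The map $\pi$ and the paths $I_W$ are inherited from $R'$, but the paths of the new walls are truncated at level $h$.

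The map $\pi$ is well defined, because all copies of a vertex of $U_h$ have the same image in $T_h$. Condition (F1) follows from $R'$ for edges whose lower end has level less than $h$, and from $R$ for all other edges.

For (F2), let $r\in U_h$ have a neighbour $v\notin U_h$. If $\ell(v)\ge h$, then $v$ lies on $\partial R$, and we use the wall provided by the fence of $R$. If $\ell(v)<h$, take a copy of the edge $rv$ in $R'$ and a wall containing its end $v$, choosing a right wall if possible. If $\ell(r)<\ell(v)$, then $r$ is an interior vertex of $R'$, so this is a right wall by (T1). Hence $F_h$ is a fence.

To guard $F_0$, it suffices to send $m$ cops to $o$, one for each new wall. Now suppose that the cops guard $F_h$. If the robber stood on a vertex of the cut at level $h$, then the cop of a new right wall would stand on the same vertex. So the robber is in $U_{h+1}$, and the tokens have natural lifts to $T_{h+1}$.

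The quotient map $T_{h+1}\to T_h$ only identifies nodes of level $h$ with a common parent. Consequently, lifting the tokens can change a value of $x_W$ only from $h$ to $h+1$. This can happen only if $W$ is new, or if $I_W$ contains the upward edge of a node of $T_h$ with several preimages. There are at most $m/2$ such nodes, so by (F1) at most $2m$ walls are affected. This set of walls does not depend on the robber's position.

Using slack turns, we bring a spare cop to $W(h+1)$ for each affected right wall, and to $W(h)$ for each affected left wall. Once all of them have arrived, the formation for $F_{h+1}$ is present wherever the robber is. The cops switch to $F_{h+1}$ by exchanging roles, and $2m$ of them are spare again.

Finally, $F_N$ is the fence of $R'$. The tree of the component containing the robber is a subtree of $T_{R'}$ which contains both tokens. So the cops of the other component, if there is one, can be released.
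\end{proof}

\section{Proof of the Main Result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that the surface is oriented. We may also assume that the embedding is cellular, since replacing faces by discs does not increase the genus.

Add a loop at $o$ which bounds a new face, and remove that face. The result is a territory of Euler characteristic $1-2g$. Its only valley is the vertex $o$, and its only ridge is the loop. All cops start at $o$, so two of them guard this territory.

In the first phase, as long as the territory is not a disc, the cops apply Lemmas~\ref{lem:handle} and~\ref{lem:raise}. Each step raises the Euler characteristic, so there are at most $2g$ steps. Before the $j$-th step there are at most $4j-2$ walls, and thus the step needs at most $4j-2+12\le 8g+10$ cops.

The territory is now a disc with at most $8g+2$ walls. We turn a highest ridge into a front as in Remark~\ref{rmk:front}. The only possible change in the formation is that the cop of the adjacent left wall must stand on the top of that wall instead of just below it. We arrange this by first sending a spare cop there.

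In the second phase, we delete all edges which join two boundary vertices and do not lie in the boundary. Every remaining edge off the boundary has an interior end, and the robber's vertex is interior. Hence the face at the front is incident with an interior vertex $z$. The cops apply Lemmas~\ref{lem:disc} and~\ref{lem:raise} with a curve $J$ through this face, which needs at most $8g+2+6$ cops.

Repeating this step never increases the number of walls, and it always decreases the number of interior vertices. Since the robber must stay on interior vertices, the robber is eventually caught.
\end{proof}

\section{Excluded Minors}\label{sec:minor}

Let $G_0$ be a graph embedded in a surface. A \emph{vortex} is a graph which meets $G_0$ exactly in vertices $w_1,\dots,w_n$, lying in this order on the boundary of a disc that is otherwise disjoint from $G_0$. It comes with a path-decomposition into \emph{bags} $X_1,\dots,X_n$ such that $w_i\in X_i$. We use the following form of the Robertson--Seymour structure theorem.

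\begin{theorem}[{\cite[Theorem~4]{DKMW}}]\label{thm:structure}
For every graph $H$ there is an integer $a$ such that every graph $G$ with no $H$-minor has a rooted tree-decomposition $(V_t)$ and sets $A_t\subseteq V_t$ of size at most $a$ with the following properties.
\begin{enumerate}
\item The torso of $V_t$ minus $A_t$ is the union of a graph $G_0$ on a surface of genus at most $a$ and at most $a$ disjoint vortices. Their discs have disjoint interiors, and their bags have size at most $a$.
\item If $t'$ is a child of $t$, then $V_t\cap V_{t'}\subseteq A_{t'}$. Moreover, $(V_t\cap V_{t'})\setminus A_t$ lies in a bag of a vortex, or in a vertex, an edge, or a facial triangle of $G_0$.
\end{enumerate}
\end{theorem}

Throughout this section, \emph{bounded} means bounded in terms of $a$. A vortex drawn in a triangular face has at most $3a$ vertices, so we may add such vortices to $A_t$.

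Suppose that cops occupy $A_t$ and that the robber is in a part belonging to $t$ or to a descendant of $t$. The robber is then confined to a component $C$ of $G-A_t$. We say that the cops \emph{win the stage} if they catch the robber, or if stationary cops confine the robber to the vertices outside $V_t$ in the subtree of one child $t'$. They can then occupy $A_{t'}$ and release everybody else. It therefore suffices to win one stage with a bounded number of cops.

Call the vertices of $G_0$ in $C$ \emph{terminals}. Enlarge each vortex by the subgraphs which hang from its bags. The rest of $C$ splits into connected edge-disjoint subgraphs, called \emph{cells}, each of which meets the rest of $C$ only in its at most three terminals. The cells are the edges of $G_0$ which belong to $C$, and the components of the remaining hanging subgraphs, where those on a common facial triangle are taken together. We give each cell a disc in the surface with its terminals on the boundary, so that all discs have disjoint interiors.

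The stage is won if the robber is inside a cell whose terminals are occupied. It is also won if stationary cops confine the robber to a part of a vortex without terminals: further cops then sweep through the bags, holding two consecutive bags at a time. In particular, we may assume that $C$ has a terminal.

If the surface is non-orientable, we lift everything to its double cover and let the cops occupy the projections of their positions. So we may assume that the surface is oriented. If no vortex meets $C$, we regard one terminal as a vortex.

We now build a graph $M$ on the terminals. Around the disc of each cell, join its terminals by paths, called \emph{sides}, whose lengths are their distances in the cell. A cell with two terminals gets two sides, and a cell with one terminal gets a loop. In the disc of each vortex, add a vertex adjacent to all its terminals. Identify these new vertices to a root $o$, concatenating their cyclic orders.

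The graph $M$ is connected. Its cyclic orders define a cellular embedding of bounded genus in which every cell is a face. A cop can follow a track of $M$ inside $C$ by using shortest paths through the cells, and by waiting at the last terminal instead of going to $o$.

We cut $M$ as in Section~\ref{sec:main}, placing the initial loop in a corner at $o$ where one vortex ends and the next begins. We make two changes. First, Remark~\ref{rmk:front} is applied together with the first cut of the second phase.

Second, we choose $J$ differently. Call a side, or an edge at $o$, a \emph{chord} if both of its ends are boundary vertices. Starting at the front, $J$ crosses chords until it first reaches a face incident with an interior terminal, and it ends at such a terminal. This is possible whenever an interior terminal exists. The chords crossed by $J$ are deleted. A cell entered by $J$ has a side with both ends on the boundary, so it has no interior terminal after the cut, and we discard it. All other cells remain faces. Since the inner vertices of a side have degree two, each side is cut either completely or not at all.

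Let $R$ be a territory arising in this process. In the linear order of the terminals of a vortex, those which are interior in $R$ form intervals. Consecutive members of an interval are adjacent to the same copy of $o$, so $\pi$ is constant on each interval.

The number of intervals is bounded. Indeed, a drain contains at most one vertex of level $1$, so a cut in the first phase adds at most two intervals. In the second phase, the two parts of a divided interval end up in different components. We keep stationary cops on $X_i$ for every terminal $w_i$ which is not interior but is next to an interval. Within the vortex, these bags separate each interval from all other terminals.

Let $C_R$ be the union of the cells in $R$, attached to the copies of their terminals, and of those components of the vortices minus the occupied vertices which contain an interior terminal. Occupied vertices are deleted from $C_R$.

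We extend $\pi$ to a non-expanding map $C_R\to T_R$. On each vortex component we make it constant. On the terminals of a cell, $\pi$ does not increase distances, by the choice of the sides. By the Helly property it then extends to the cell one vertex at a time.

Let $Y_1$ be the set of boundary terminals on right walls, and let $Y_2$ be the set of the other boundary terminals. Put $\pi_1(y)=\pi(y)$ and $\pi_2(y)=\pi(y)^+$. For a vertex $r$ of $C_R$ outside $Y=Y_1\cup Y_2$ and for $y\in Y$, let $d_R(r,y)$ be the length of a shortest $r$--$y$ path in $C_R$ with no inner vertex in $Y$. Following the definition of wide shadows in~\cite{GM}, set
\[
S_i(r)=\{p\in T_R : d(p,\pi_i(y))\le d_R(r,y)\text{ for all }y\in Y_i\}.
\]
Note that $\pi(r)\in S_1(r)$ and $\pi(r)^+\in S_2(r)$. The cops \emph{guard $C_R$} if they are in a formation $(p_1,p_2)$ with $p_i\in S_i(r)$ whenever the robber, at $r$, is to move.

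The proof of the next lemma adapts the leisurely guarding argument of Lehner and Sun~\cite[Lemma~4.4]{LS} from paths to trees.

\begin{lemma}\label{lem:cells}
Cops who guard $C_R$ can keep guarding it with at most two moves per turn, and they catch the robber if the robber enters $Y$. If the game goes on forever, then infinitely many turns are slack.
\end{lemma}

\begin{proof}
If the robber enters $Y$, then Lemma~\ref{lem:formation} provides a cop who makes the capture. After any other move, the ball of radius $1$ around $p_i$ meets each of the balls defining the new set $S_i(r)$. By the Helly property it meets $S_i(r)$. So each token can stay in its set with at most one step, and we move it only when necessary.

Call $r$ \emph{$i$-tight} if $d_R(r,y)+d_R(r,y')=d(\pi_i(y),\pi_i(y'))$ for some $y,y'\in Y_i$. We first show that if $p_i$ moves on every turn from some time on, then $r$ is eventually always $i$-tight.

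Call $y\in Y_i$ \emph{taut} if $d(p_i,\pi_i(y))=d_R(r,y)$. This implies $\pi_i(y)\ne p_i$. Each move of $p_i$ is forced by some $y$ which is taut before and after the move, and the token moves towards $\pi_i(y)$. Moreover, a taut vertex stays taut when the token moves away from its image.

Since $T_R$ is finite, the token reverses its direction at some time. At that time there are two taut vertices whose images lie in different directions from $p_i$, so $r$ is $i$-tight. This situation persists: the next move leads away from one of the two images, and towards the image of the vertex which forces it.

It remains to show that no vertex is both $1$-tight and $2$-tight. Let $r$ be $2$-tight, and let $P$ be the corresponding walk from $y$ through $r$ to $y'$. If neither of $\pi(y)$ and $\pi(y')$ were an ancestor of the other, then passing to parents would reduce their distance. The walk $P$ would then be shorter than $d(\pi(y),\pi(y'))$, which is impossible. So, after exchanging $y$ and $y'$ if necessary, $\pi$ rises at every step of $P$.

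Let $z$ be the last terminal on $P$ before $y'$. The part of $P$ from $z$ to $y'$ lies in one cell and has length $\ell(y')-\ell(z)$. Hence the side of this cell from $y'$ to $z$ is a descending path. As $y'$ is not on a right wall, (T1) shows that the second vertex of this side is on the boundary, and therefore so is $z$. Thus $z=y$, and $r$ lies inside a cell with two terminals in $Y_2$. Every path from $r$ to $Y_1$ counted by $d_R$ then contains the third terminal of the cell, so $r$ is not $1$-tight.
\end{proof}

\begin{lemma}\label{lem:trap}
Suppose that the cops guard $C_R$, and let $R'$ be obtained from $R$ by the next cut. With a bounded number of further cops, they can either win the stage or guard $C_{R''}$ for a component $R''$ of $R'$.
\end{lemma}

\begin{proof}
If the robber is in a cell with no interior terminal, then the guards prevent an escape, and spare cops win the stage by occupying its terminals. Otherwise the robber can never enter such a cell.

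Using slack turns, we occupy the bags $X_i$ of the at most two terminals $w_i$ on the cut. If the cut uses a curve $J$ which ends in a cell, we also occupy the terminals of that cell. Unless this wins the stage, every edge which the robber can still use belongs to $C_{R'}$. Let $\lambda$ be the level of the image of the robber's position under the map $\pi$ of $R'$. All copies of a terminal give the same value, so $\lambda$ changes by at most one per move.

A \emph{trap at level $s$} consists of a separate team of cops in formation $(p,p^+)$ for every node $p$ of $T_{R'}$ at level $s$. It uses a bounded number of cops, since the number of valleys is bounded. We build traps at levels $0,1,\dots,N$ in turn, and keep each of them until the next is complete.

At some moment the trap at level $\lambda$ is complete. Otherwise, by induction on $s$, we would have $\lambda>s$ for as long as the trap at level $s$ is complete, which is impossible for $s=N$. If at this moment the robber is on a terminal of the cut, then the cop of a right wall is on the same vertex. If not, the team of the node $\pi(r)$ takes over, and its cops guard $C_{R''}$ for the component $R''$ containing the robber. All cops not needed for $R''$ are released.
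\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
For the initial territory $R$ we have $C_R=C$ and $Y=\emptyset$, so the cops can guard $C_R$. They apply Lemma~\ref{lem:trap} to each cut in turn. As in Section~\ref{sec:main}, the number of walls stays bounded, the first phase ends, and each cut of the second phase reduces the number of interior terminals. When none is left, the robber is in a cell with no interior terminal, and the cops win the stage. Starting at the root of the tree-decomposition and winning successive stages, they catch the robber.
\end{proof}

\section{A Linear Lower Bound}\label{sec:lower}

The robber will keep a potential small, as in the lower bounds for lazy cops in~\cite{BBKP}. To cope with linearly many cops, we use a potential which ignores contributions below a threshold.

\begin{lemma}\label{lem:expander}
Let $d=10^6k$. Let $G$ be a $d$-regular graph on $n$ vertices with girth at least $5$, all of whose eigenvalues except the largest have absolute value at most $2\sqrt d$. Then $c_k(G)>n/(8d^3)$.
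\end{lemma}

\begin{proof}
Let $B$ be $4/d$ times the adjacency matrix of $G$, and put $\beta=12/\sqrt d<\frac12$. If a vector $f$ is supported on at most $n/d$ vertices, then its projection onto the constant vectors has Euclidean norm at most $\|f\|/\sqrt d$. Hence
\begin{equation}\label{eq:contract}
\|Bf\|\le\tfrac4d\bigl(\sqrt d+2\sqrt d\bigr)\|f\|=\beta\|f\|.
\end{equation}

For a set $X$ of at most $n/(8d^3)$ vertices, we construct non-negative vectors $\phi_X$ and $\psi_X$ with
\[
\phi_X=\mathbf 1_X+B\psi_X,\qquad \psi_X=\max(\phi_X-1/d,\,0).
\]
To do so, iterate these equations starting from $\phi=0$. If an iterate satisfies $\|\phi\|\le2\sqrt{|X|}$, then the corresponding $\psi$ is supported on at most $4d^2|X|\le n/(2d)$ vertices. By~\eqref{eq:contract}, the next iterate satisfies the same bound. The iterates increase, so they converge to a solution, and $\psi_X$ is supported on at most $n/(2d)$ vertices.

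We have $\phi_X\ge1$ on $X$, and $\phi_X\ge\frac4d(1-\frac1d)>\frac3d$ on all neighbours of $X$. So it suffices for the robber to maintain $\phi_X(r)\le3/d$, where $X$ is the set of vertices occupied by cops. Initially, any vertex outside the support of $\psi_X$ will do.

Suppose that the cops move from $X$ to $X'$. The symmetric difference $D$ of these sets has at most $2k$ elements and does not contain $r$. Put $\delta=\phi_{X'}-\phi_X$ and $\eta=\psi_{X'}-\psi_X$. Then $|\eta|\le|\delta|$ pointwise, $\eta$ is supported on at most $n/d$ vertices, and
\[
\delta=\mathbf 1_{X'}-\mathbf 1_X+B\eta.
\]
By~\eqref{eq:contract}, $\|\delta\|\le2\sqrt{2k}$. Let $\eta'$ agree with $\eta$ outside $D$ and vanish on $D$. Outside $D$ we have $\delta=B\eta$, so $\|\eta'\|\le\beta\|\delta\|$. Outside the closed neighbourhood $N[D]$ we have $\delta=B\eta'$, and
\[
\|B\eta'\|^2\le8k\beta^4=8\cdot12^4k/d^2.
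\]
Thus at most $8\cdot12^4k$ vertices outside $N[D]$ satisfy $\delta>1/d$.

By the girth condition, at most $2k$ neighbours of $r$ lie in $N[D]$. Furthermore, $\phi_X(r)\le3/d$ implies that $\psi_X$ sums to at most $3/4$ over the neighbours of $r$. So at most $3d/4$ of them satisfy $\phi_X>2/d$. Since $8\cdot12^4k+2k+3d/4<d$, some neighbour $u$ of $r$ has $\phi_{X'}(u)\le3/d$, and the robber moves there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $d=10^6k$. As $n\to\infty$, a random $d$-regular graph on $n$ vertices satisfies the eigenvalue condition of Lemma~\ref{lem:expander} with probability tending to $1$~\cite{Friedman}, and then it is connected. It has girth at least $5$ with probability tending to a positive constant~\cite{Bollobas}. So the required graphs exist for all large $n$.

Such a graph has $dn/2$ edges, and hence it embeds on every surface of genus at least $dn/2$. For large $g$, taking $n=\lfloor2g/d\rfloor$ gives $c_k(G)\ge g/(5d^4)$. The finitely many remaining values of $g$ are covered by decreasing $\varepsilon$.
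\end{proof}

\end{document}
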